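\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mythe}{Theorem}[section]
\newtheorem{lem}[mythe]{Lemma}
\newtheorem{mydef}[mythe]{Definition}
\newtheorem{cor}[mythe]{Corollary}
\newtheorem{pro}[mythe]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bofh}{\cB(\cH)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}

\title[The Unitary Analogue of Kirchberg's Conjecture]{A Matrix Proof of the Unitary Reformulation of Kirchberg's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cU_{nc}(n)$ be Brown's $C^*$-algebra, generated by the entries of a universal $n\times n$ unitary, and let $\cV_n$ be the operator system generated by these entries. Harris proved that Kirchberg's conjecture is equivalent to $\cU_{nc}(2)\otimes_{\min}\cU_{nc}(2)=\cU_{nc}(2)\otimes_{\max}\cU_{nc}(2)$, and also to $\cV_2\otimes_{\min}\cV_2=\cV_2\otimes_c\cV_2$. We give a short proof of this theorem. Its main step is an explicit embedding of $\cU_{nc}(2)$ into $C^*(F_3)$, which is verified by multiplying $2\times 2$ matrices. No lifting properties, weak expectations, operator system quotients or crossed products are needed. The formula extends to every $n$, and it also gives Harris's theorem on unitary correlation sets.
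\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Connes' embedding problem \cite{connes} asks if each tracial von Neumann algebra with separable predual has a trace-preserving embedding into an ultrapower of the hyperfinite $II_1$ factor. Kirchberg \cite{kirchberg93} showed that a positive answer amounts to the uniqueness of the $C^*$-norm on $C^*(F_\infty)\otimes C^*(F_\infty)$, a statement known as Kirchberg's conjecture. Harris \cite[Theorem 5.2]{harris} proved that the free group algebra may be replaced here by Brown's algebra $\cU_{nc}(2)$ \cite{brown}, or by its generating operator system $\cV_2$. The embedding problem has since been answered in the negative \cite{mip}, so Harris's theorem now separates two pairs of tensor products. We make no use of that answer.

The purpose of this paper is to give an elementary proof of Harris's theorem (see Theorem \ref{main}). The difficult implication goes from free groups to $\cU_{nc}(2)$. We obtain it from the unitary matrix
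\[
\frac12\begin{pmatrix} a+b & (a-b)c^*\\ c(a-b) & c(a+b)c^*\end{pmatrix},
\]
where $a,b,c$ are the generators of $F_3$. When three suitable unitaries in $M_2(\cU_{nc}(2))$ are substituted for $a,b,c$, the $(i,j)$-entry becomes a diagonal matrix whose first entry is the generator $u_{ij}$. Uniqueness of the tensor norm then passes to $\cU_{nc}(2)$ because $*$-homomorphisms are contractive.

We know of three earlier routes to this implication. The proof in \cite{harris} realizes $\cV_n$ as a complete quotient of $M_{2n}$, deduces the local lifting property for $\cV_n$, and then applies Kirchberg's description of the weak expectation property together with \cite[Theorem 9.1]{quotients}. A second route is to prove a lifting property for $\cU_{nc}(n)$ itself. This follows from McClanahan's isomorphism $M_n(\cU_{nc}(n))\simeq M_n * C(\mathbb{T})$ \cite{mcclanahan} and Pisier's theorem on free products \cite{pisier}; see \cite[Section 2]{FMP}. One can also lift contractions from a quotient and dilate them, in the spirit of the work on related algebras in \cite{CS,courtney}. The third route, which is the closest to ours, is that of Gao, Harris and Junge \cite[Section 2]{GHJ}. They use teleportation to identify $M_n(C^*(F_{n^2}))$ with an iterated crossed product of $\cU_{nc}(n)$, which yields a conditional expectation onto $\cU_{nc}(n)$. The idea of sending free generators to Pauli conjugates of $(u_{ij})$ is theirs. Our change is to send one further generator, $c$, to a scalar permutation matrix. This moves every $u_{ij}$ onto the diagonal, so that the required identity can be read off without any structure theorem. The shape of the matrix above comes from the familiar Euler angle factorization of a $2\times2$ unitary. We have not found the resulting embedding in the literature.

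The remaining steps are short versions of known arguments, and we prove them in full. The maps for the converse implication come from \cite[Lemma 4.11]{harris}. The passage between $\cV_n$ and $\cU_{nc}(n)$ uses Halmos' dilation \cite{halmos} and Pisier's multiplicative domain argument \cite{pisier}, as in \cite[Proposition 4.6 and Lemma 4.7]{harris}. Like Harris, we quote Kirchberg's theorem for the link between $C^*(F_\infty)$ and the embedding problem. It plays no part in the equivalence of the tensor product statements.

In Section \S1 we state the results that we quote and prove a transfer lemma for tensor norms. Section \S2 contains the matrix computations, and Section \S3 completes the proof of the main theorem. Section \S4, which is not needed for that proof, treats $\cU_{nc}(n)$ for larger $n$ and the unitary correlation sets of \cite{harris}.

\section{Tensor Products and Matrix Retracts}

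All $C^*$-algebras and $*$-homomorphisms are unital, ``ucp'' means unital and completely positive, and $\otimes$ without a subscript is the algebraic tensor product of algebras or operator systems. We write $\varphi^{(k)}$ for the map that applies $\varphi$ to each entry of a $k\times k$ matrix.

For $2\le m\le\infty$, the algebra $C^*(F_m)$ is generated by $m$ universal unitaries $w_1,w_2,\dots$. The algebra $\cU_{nc}(n)$ is generated by the entries of a unitary matrix $U=(u_{ij})$, and each unitary $W\in M_n(\cA)$ determines a $*$-homomorphism $\cU_{nc}(n)\to\cA$ with $u_{ij}\mapsto W_{ij}$. We let $\cV_n$ be the span of $1$, the $u_{ij}$ and the $u_{ij}^*$.

Let $\cS\subseteq\cA$ and $\cT\subseteq\cB$ be operator systems in $C^*$-algebras. We recall two tensor products from \cite{KPTT}. The \textbf{minimal tensor product} $\cS\otimes_{\min}\cT$ inherits its matrix order from $\cA\otimes_{\min}\cB$. A self-adjoint matrix over $\cS\otimes\cT$ is positive in the \textbf{commuting tensor product} $\cS\otimes_c\cT$ if it has positive image under
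\[
\varphi\cdot\psi:s\otimes t\mapsto\varphi(s)\psi(t)
\]
for all ucp maps $\varphi:\cS\to\bofh$ and $\psi:\cT\to\bofh$ with commuting ranges. Such a matrix is always positive in the minimal tensor product. Thus $\cS\otimes_{\min}\cT=\cS\otimes_c\cT$ means exactly that each of these maps $\varphi\cdot\psi$ is ucp on $\cS\otimes_{\min}\cT$.

The statement about $\cV_2$ requires two textbook facts (see \cite[Chapters 3 and 7]{paulsen02}).

\begin{mythe}
\emph{(Arveson, \cite{arveson})}
\label{arveson}
Every ucp map from an operator system $\cS\subseteq\cA$ into $\bofh$ extends to a ucp map on $\cA$.
\end{mythe}

\begin{mythe}
\emph{(Choi, \cite{choi74})}
\label{choi}
If $\Phi:\cA\to\bofh$ is ucp, then $\Phi(z)^*\Phi(z)\le\Phi(z^*z)$ for all $z\in\cA$. The elements $z$ such that equality holds for both $z$ and $z^*$ form a $C^*$-subalgebra, on which $\Phi$ is a $*$-homomorphism.
\end{mythe}

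The embedding problem enters the main theorem only through the next result.

\begin{mythe}
\emph{(Kirchberg, \cite[Section 8]{kirchberg93})}
\label{kirchberg}
Connes' embedding problem has a positive answer if and only if $C^*(F_\infty)\otimes_{\min}C^*(F_\infty)=C^*(F_\infty)\otimes_{\max}C^*(F_\infty)$.
\end{mythe}

We compare algebras by means of the following variant of the retracts in \cite{harris}. A related direct summand condition is used in \cite{ES} to describe the lifting property.

\begin{mydef}
We call $\cA$ a \textbf{matrix retract} of $\cB$, and write $\cA\prec\cB$, if there are $*$-homomorphisms $\alpha:\cA\to M_k(\cB)$ and $\beta:\cB\to M_\ell(\cA)$ such that
\begin{equation}
\label{corner}
\beta^{(k)}(\alpha(x))=\begin{pmatrix} x&0\\0&*\end{pmatrix}\in M_{k\ell}(\cA)\qquad\text{for all }x\in\cA.
\end{equation}
\end{mydef}

The elements $x$ for which \eqref{corner} holds form a $C^*$-subalgebra of $\cA$, so it is enough to check \eqref{corner} on generators.

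\begin{lem}
\label{transfer}
Suppose that $\cA_1\prec\cB_1$ and $\cA_2\prec\cB_2$. If $\cB_1\otimes_{\min}\cB_2=\cB_1\otimes_{\max}\cB_2$, then $\cA_1\otimes_{\min}\cA_2=\cA_1\otimes_{\max}\cA_2$.
\end{lem}

\begin{proof}
We may change one factor at a time, so assume that $\cA\prec\cB$ and $\cB\otimes_{\min}\cD=\cB\otimes_{\max}\cD$. Let $x\in\cA\otimes\cD$ and $y=(\alpha\otimes\id)(x)\in M_k(\cB\otimes\cD)$. By \eqref{corner}, $x$ is the $(1,1)$-entry of $(\beta\otimes\id)^{(k)}(y)$. A tensor product of $*$-homomorphisms is contractive for the maximal norms and for the minimal norms. Hence
\[
\|x\|_{\max}\le\|y\|_{M_k(\cB\otimes_{\max}\cD)}=\|y\|_{M_k(\cB\otimes_{\min}\cD)}\le\|x\|_{\min}.\qedhere
\]
\end{proof}

\section{The $C^*$-algebra $\cU_{nc}(2)$ and Free Groups}

Throughout this section, we set
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
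\]
The following computation is the main step of the paper.

\begin{pro}
\label{key}
For $3\le m\le\infty$, we have $\cU_{nc}(2)\prec C^*(F_m)$.
\end{pro}

\begin{proof}
Let $a,b,c$ be the first three generators of $F_m$. The matrix $R=\frac{1}{\sqrt2}\left(\begin{smallmatrix}1&1\\c&-c\end{smallmatrix}\right)$ is unitary. Hence there is a $*$-homomorphism $\alpha:\cU_{nc}(2)\to C^*(F_m)$ with
\[
(\alpha(u_{ij}))=R\begin{pmatrix}a&0\\0&b\end{pmatrix}R^*
=\frac12\begin{pmatrix} a+b & (a-b)c^*\\ c(a-b) & c(a+b)c^*\end{pmatrix}.
\]
Define $\beta:C^*(F_m)\to M_2(\cU_{nc}(2))$ by
\[
\beta(a)=U,\qquad \beta(b)=ZUZ,\qquad \beta(c)=X,
\]
and send any other generators to $1$. Then
\[
\beta\Big(\frac{a+b}{2}\Big)=\begin{pmatrix}u_{11}&0\\0&u_{22}\end{pmatrix}
\qquad\text{and}\qquad
\beta\Big(\frac{a-b}{2}\Big)=\begin{pmatrix}0&u_{12}\\u_{21}&0\end{pmatrix}.
\]
Multiplication by $X$ on the left swaps rows, and on the right it swaps columns. Therefore,
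\begin{align*}
\beta\alpha(u_{11})&=\diag(u_{11},u_{22}), & \beta\alpha(u_{12})&=\diag(u_{12},u_{21}),\\
\beta\alpha(u_{21})&=\diag(u_{21},u_{12}), & \beta\alpha(u_{22})&=\diag(u_{22},u_{11}).
\end{align*}
This is \eqref{corner} on the generators.
\end{proof}

For the return trip we use the maps of \cite[Lemma 4.11]{harris} and the usual embedding of $F_m$ into $F_2$.

\begin{lem}
\label{easy}
Let $n,m\ge2$ be finite.
\begin{enumerate}
\item $C^*(F_2)\prec\cU_{nc}(n)$.
\item $C^*(F_m)\prec C^*(F_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $P=X\oplus I_{n-2}$. Define $\alpha:C^*(F_2)\to M_n(\cU_{nc}(n))$ by $\alpha(w_1)=U$ and $\alpha(w_2)=PUP$. Define $\beta:\cU_{nc}(n)\to C^*(F_2)$ by $(\beta(u_{ij}))=\diag(w_1,w_2,1,\dots,1)$. Then $\beta^{(n)}\alpha(w_j)$ is diagonal with first entry $w_j$.

For (2), denote the generators of $F_2$ by $s,t$. Define $\alpha:C^*(F_m)\to C^*(F_2)$ by $\alpha(w_j)=s^{1-j}ts^{j-1}$. Define $\beta:C^*(F_2)\to M_m(C^*(F_m))$ by sending $t$ to $\diag(w_1,\dots,w_m)$ and $s$ to the cyclic shift $e_i\mapsto e_{i+1}$. Again $\beta\alpha(w_j)$ is diagonal with first entry $w_j$.
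\end{proof}

\section{Relating $\cV_2$ and $\cU_{nc}(2)$ to Kirchberg's Conjecture}

It remains to pass between $\cU_{nc}(n)$ and $\cV_n$. We treat both tensor factors at once.

\begin{lem}
\label{system}
Let $n\ge2$ and write $\cU=\cU_{nc}(n)$. Then $\cV_n\otimes_{\min}\cV_n=\cV_n\otimes_c\cV_n$ if and only if $\cU\otimes_{\min}\cU=\cU\otimes_{\max}\cU$.
\end{lem}

\begin{proof}
Assume the first equality, and let $\sigma:\cU\otimes_{\max}\cU\to\bofh$ be a faithful representation. Its restriction to $\cV_n\otimes\cV_n$ is a product of commuting ucp maps, so it is ucp on $\cV_n\otimes_{\min}\cV_n$. By Theorem \ref{arveson}, this restriction extends to a ucp map $\Phi:\cU\otimes_{\min}\cU\to\bofh$. Let $(z_{ij})$ be either $(u_{ij}\otimes1)$ or $(1\otimes u_{ij})$. Both $(z_{ij})$ and $(\Phi(z_{ij}))=(\sigma(z_{ij}))$ are unitary, so
\[
\sum_{i,j}\big(\Phi(z_{ij}^*z_{ij})-\Phi(z_{ij})^*\Phi(z_{ij})\big)=nI-nI=0,
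\]
and the same holds with $z_{ij}^*$ in place of $z_{ij}$. By Theorem \ref{choi}, every summand is positive, and hence zero. The elements $z_{ij}$ of the two kinds generate $\cU\otimes_{\min}\cU$, so the same theorem shows that $\Phi$ is a $*$-homomorphism. If $q:\cU\otimes_{\max}\cU\to\cU\otimes_{\min}\cU$ is the canonical surjection, then $\Phi\circ q$ and $\sigma$ agree on generators. Thus $\Phi\circ q=\sigma$, and $q$ is injective.

Conversely, assume the second equality, and let $\varphi,\psi:\cV_n\to\bofh$ be ucp maps with commuting ranges. These ranges are self-adjoint, so they generate commuting $C^*$-algebras $\cA$ and $\cB$. The matrix $T=(\varphi(u_{ij}))$ is a contraction, and its Halmos dilation
\[
\begin{pmatrix}T&(1-TT^*)^{1/2}\\(1-T^*T)^{1/2}&-T^*\end{pmatrix}\in M_2(M_n(\cA))\simeq M_n(M_2(\cA))
\]
is unitary. It defines a $*$-homomorphism $\pi:\cU\to M_2(\cA)$ with $\pi(x)_{11}=\varphi(x)$ for $x\in\cV_n$. In the same way, $\psi$ gives $\rho:\cU\to M_2(\cB)$. On $\bC^2\otimes\bC^2\otimes\cH$, let $\pi$ act on the first and third factors and $\rho$ on the second and third. These actions commute, so they define a representation of $\cU\otimes_{\max}\cU=\cU\otimes_{\min}\cU$. Its compression to $e_1\otimes e_1\otimes\cH$ is a ucp map sending $x\otimes y$ to $\pi(x)_{11}\rho(y)_{11}$. This map extends $\varphi\cdot\psi$, which is therefore ucp on $\cV_n\otimes_{\min}\cV_n$.
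\end{proof}

We can now prove the main theorem.

\begin{mythe}
\emph{(Harris, \cite[Theorem 5.2]{harris})}
\label{main}
The following are equivalent.
\begin{enumerate}
\item $\cV_2\otimes_{\min}\cV_2=\cV_2\otimes_c\cV_2$.
\item $\cU_{nc}(2)\otimes_{\min}\cU_{nc}(2)=\cU_{nc}(2)\otimes_{\max}\cU_{nc}(2)$.
\item $C^*(F_2)\otimes_{\min}C^*(F_2)=C^*(F_2)\otimes_{\max}C^*(F_2)$.
\item $C^*(F_\infty)\otimes_{\min}C^*(F_\infty)=C^*(F_\infty)\otimes_{\max}C^*(F_\infty)$.
\item The answer to Connes' embedding problem is positive.
\end{enumerate}
\end{mythe}

\begin{proof}
Lemma \ref{system} gives $(1)\iff(2)$, and Theorem \ref{kirchberg} is $(4)\iff(5)$. By Proposition \ref{key} and Lemma \ref{easy}(1),
\[
C^*(F_2)\prec\cU_{nc}(2)\prec C^*(F_\infty),
\]
so Lemma \ref{transfer} gives $(4)\implies(2)\implies(3)$.

Finally, assume (3). By Lemmas \ref{easy}(2) and \ref{transfer}, the minimal and maximal norms agree on $C^*(F_m)\otimes C^*(F_m)$ for each finite $m$. Any $x\in\bC[F_\infty]\otimes\bC[F_\infty]$ lies in $\bC[F_m]\otimes\bC[F_m]$ for some $m$. The inclusion $C^*(F_m)\to C^*(F_\infty)$ has a $*$-homomorphic left inverse, which sends $w_j$ to $1$ for $j>m$. Hence each of the two norms of $x$ is the same over $F_m$ as over $F_\infty$, and $\|x\|_{\min}=\|x\|_{\max}$. By density, (4) holds.
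\end{proof}

\section{Larger Matrices and Unitary Correlations}

Proposition \ref{key} extends to every $n$ by means of the Fourier matrix.

\begin{pro}
\label{keyn}
For $2\le n<m\le\infty$, we have $\cU_{nc}(n)\prec C^*(F_m)$.
\end{pro}

\begin{proof}
Index rows and columns by $0,\dots,n-1$, and read subscripts modulo $n$. Let $\omega$ be a primitive $n$-th root of unity, and let $a_0,\dots,a_{n-1},c$ be distinct generators of $F_m$. The matrix $R=(n^{-1/2}\omega^{ik}c^{-i})_{i,k}$ is unitary. Thus $R\diag(a_0,\dots,a_{n-1})R^*$ defines $\alpha:\cU_{nc}(n)\to C^*(F_m)$, with
\[
\alpha(u_{ij})=c^{-i}\Big(\frac1n\sum_{k=0}^{n-1}\omega^{(i-j)k}a_k\Big)c^{j}.
\]
Let $Ze_p=\omega^pe_p$ and $Se_p=e_{p+1}$. Define $\beta:C^*(F_m)\to M_n(\cU_{nc}(n))$ by $\beta(a_k)=Z^{-k}UZ^k=(\omega^{(q-p)k}u_{pq})_{p,q}$ and $\beta(c)=S$, and send any other generators to $1$. The average over $k$ retains exactly the entries with $p-q\equiv i-j$. In terms of the matrix units $E_{pq}$, we obtain
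\[
\beta\alpha(u_{ij})=S^{-i}\Big(\sum_{r=0}^{n-1}u_{i+r,j+r}E_{i+r,j+r}\Big)S^j=\sum_{r=0}^{n-1}u_{i+r,j+r}E_{rr}.
\]
This matrix is diagonal with first entry $u_{ij}$.
\end{proof}

\begin{cor}
\label{embedding}
Let $n\ge2$.
\begin{enumerate}
\item Theorem \ref{main} holds with $\cV_n$ and $\cU_{nc}(n)$ in place of $\cV_2$ and $\cU_{nc}(2)$.
\item $\cU_{nc}(n)$ embeds into $C^*(F_2)$ by a $*$-homomorphism with a ucp left inverse.
\item $\cU_{nc}(n)$ has a separating family of finite-dimensional representations.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use Proposition \ref{keyn} instead of Proposition \ref{key}. For (2), compose the maps $\alpha:\cU_{nc}(n)\to C^*(F_{n+1})$ and $\alpha:C^*(F_{n+1})\to C^*(F_2)$ from Proposition \ref{keyn} and Lemma \ref{easy}(2). Each has the upper-left entry of the corresponding $\beta$ as a left inverse. Since $C^*(F_2)$ has a separating family of finite-dimensional representations \cite[Theorem 7]{choi80}, (3) follows from (2).
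\end{proof}

We close with the correlation sets of \cite{harris}. Let $U\in M_n(\bofh)$ and $V\in M_m(\bofh)$ be unitaries such that each $A\in\{I,U_{ij},U_{ij}^*\}$ commutes with each $B\in\{I,V_{k\ell},V_{k\ell}^*\}$, and let $\xi\in\cH$ be a unit vector. The tuples $(\langle AB\xi,\xi\rangle)_{A,B}$ form the set $UC_{qc}(n,m)$ of \textbf{commuting unitary correlations}. The set $UC_{qa}(n,m)$ is the closure of the set of tuples obtained when $\cH=\cH_1\otimes\cH_2$ is finite-dimensional, with the $A$'s acting on $\cH_1$ and the $B$'s on $\cH_2$. Tsirelson's sets $C_{qc}(n,m)$ and $C_{qa}(n,m)$ are defined in the same way, except that $A$ and $B$ each run through the members of $n$ positive operator-valued measures with $m$ outputs.

\begin{mythe}
\emph{(Fritz, \cite{fritz}; Junge et al., \cite{junge}; Ozawa, \cite[Theorem 36]{ozawa})}
\label{ozawa}
A positive answer to Connes' embedding problem is equivalent to $C_{qa}(n,m)=C_{qc}(n,m)$ for all $n,m\ge2$, and also to $C_{qa}(n,2)=C_{qc}(n,2)$ for all $n\ge2$.
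\end{mythe}

As in \cite{harris}, we take this result as given and deduce its unitary version.

\begin{mythe}
\emph{(Harris, \cite[Theorem 6.12]{harris})}
The following are equivalent.
\begin{enumerate}
\item The answer to Connes' embedding problem is positive.
\item $UC_{qa}(n,m)=UC_{qc}(n,m)$ for all $n,m\ge2$.
\item $UC_{qa}(n,n)=UC_{qc}(n,n)$ for all $n\ge2$.
\end{enumerate}
\end{mythe}

\begin{proof}
By the GNS construction, $UC_{qc}(n,m)$ is the image of the state space of $\cD=\cU_{nc}(n)\otimes_{\max}\cU_{nc}(m)$ under evaluation at finitely many elements. It is therefore closed, and it contains $UC_{qa}(n,m)$.

Assume (1). By Theorem \ref{kirchberg}, Proposition \ref{keyn} and Lemma \ref{transfer}, $\cD$ is also the minimal tensor product. By Corollary \ref{embedding}(3), the representations $\pi\otimes\rho$ with $\pi$ and $\rho$ finite-dimensional then separate $\cD$. Their vector states form a convex set, as one sees by taking direct sums, and a self-adjoint element on which they are all non-negative is positive. By the Hahn-Banach theorem, they are $w^*$-dense in the state space of $\cD$. This proves (2), and (3) is a special case of (2).

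Assume (3). Consider a point of $C_{qc}(n,2)$, given by measures $(P_i,I-P_i)$ and $(Q_j,I-Q_j)$ and a vector $\xi$. By functional calculus, $P_i$ and $Q_j$ are the real parts of unitaries $g_i\in C^*(I,P_i)$ and $h_j\in C^*(I,Q_j)$. Put $U=\diag(g_1^2,\dots,g_n^2)$ and $V=\diag(h_1^2,\dots,h_n^2)$ after choosing $g_i$ and $h_j$ with real parts $P_i^{1/2}$ and $Q_j^{1/2}$ instead, which is possible for the same reason. Then
\[
P_i=\tfrac14(2I+U_{ii}+U_{ii}^*)\qquad\text{and}\qquad Q_j=\tfrac14(2I+V_{jj}+V_{jj}^*).
\]
By (3), the unitary correlation of $(U,V,\xi)$ is a limit of correlations of finite-dimensional tensor product models $(U',V',\xi')$. The displayed formulas, applied to $U'$ and $V'$, define positive contractions, and hence measures with two outputs. Their correlations are fixed linear functions of the unitary correlations, so they converge to the given point. Hence $C_{qc}(n,2)\subseteq C_{qa}(n,2)$. The reverse inclusion always holds \cite{fritz,junge}, and Theorem \ref{ozawa} gives (1).
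\end{proof}

\end{document}
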